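\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=,citecolor=]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\OG}{\mathsf{OG}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tX}{\tilde X}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
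\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title{The nilCoxeter algebra as intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n$ be the staircase Schubert variety, the closure of the strictly upper triangular matrices in the Grassmannian $\Gr(n,2n)$. We show that its intersection cohomology is the regular representation of the nilCoxeter algebra of the symmetric group $S_n$. The generators act as divisor classes on different small resolutions of $X_n$, the Chern classes act as the Fomin--Stanley subalgebra, and the intersection pairing is given by the Frobenius trace. It follows that the nilCoxeter algebra, although it is not commutative, satisfies the Hodge--Riemann relations. We deduce inequalities for the numbers of reduced words. The module spanned by the weak order interval below any separable permutation is also identified with the intersection cohomology of an explicit variety. In the final section we treat the nilCoxeter algebra of type $B_n$.
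\end{abstract}

\maketitle

\section{Introduction}

The nilCoxeter algebra $\cN_n$ is the ring generated by $Y_1,\dots,Y_{n-1}$, subject to the braid relations and $Y_i^2=0$. It arose as the algebra of divided differences acting on the cohomology of the flag variety, in the work of Bernstein, Gelfand and Gelfand~\cite{BGG} (1973). Fomin and Stanley~\cite{FS} (1994) showed that the coefficients of
\[ B(t)=(1+tY_1)(1+tY_2)\cdots(1+tY_{n-1}) \]
commute. Khovanov~\cite{Kh} (2001) studied induction and restriction for these algebras, and Benson~\cite{Be} (2024) computed the ring $\Ext^*_{\cN_n}(\bZ,\bZ)$ in terms of nested families of intervals. Here we use the same nested families to show that $\cN_n$ is itself the cohomology of something.

Two numerical coincidences suggest where to look. Embed the $n\times n$ matrices in the Grassmannian $\Gr(n,2n)$ by taking graphs, and let $X_n$ be the closure of the strictly upper triangular ones. This is the Schubert variety of staircase shape $(n-1,\dots,2,1)$, of dimension $N=\binom n2$. By a theorem of Stanley~\cite{St}, proved bijectively by Edelman and Greene~\cite{EG}, the number of reduced words for the longest permutation $w_0$ is the number of standard tableaux of this shape, and so it is the degree of $X_n$. Moreover, the small resolutions of Zelevinsky~\cite{Ze} show that the intersection cohomology of $X_n$ has the same Poincar\'e polynomial as $\cN_n$. Our main theorem explains both. We write $V$ for the tautological bundle, $\Tr(x)$ for the coefficient of $Y_{w_0}$ in $x$, and $x\mapsto x^*$ for the anti-automorphism fixing the $Y_i$.

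\begin{theorem}\label{th:main}
There is an isomorphism of graded vector spaces
\[ \Theta\colon \IH^{2*}(X_n;\bQ)\to\bQ\otimes\cN_n, \]
with $\Theta(1)=1$, having the following properties.
\begin{enumerate}
\item The Chern polynomial $c_t(V^*)$ acts as right multiplication by $B(t)$. In particular, the hyperplane class acts as right multiplication by $u=Y_1+\dots+Y_{n-1}$.
\item The intersection pairing is $\langle x,y\rangle=\Tr(x^*y)$.
\item The matrix entry in position $(i,i+1)$ extends to a morphism to $\bP^1$ on a small resolution of $X_n$. Cup product with the class of a fibre is left multiplication by $Y_i$.
\end{enumerate}
Consequently, for $k\le N/2$, right multiplication by $u^{N-2k}$ is a rational isomorphism from degree $k$ to degree $N-k$, and the form $(-1)^k\Tr(x^*xu^{N-2k})$ is positive definite on the elements $x\in\bR\otimes\cN_n$ of degree $k$ with $xu^{N-2k+1}=0$.
\end{theorem}

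The theorem follows from Theorems~\ref{th:iso}, \ref{th:canonical} and~\ref{th:HR}. The operators in (3) fail to commute because they come from different resolutions; for $n=3$, the commutator $[Y_2,Y_1]$ is the class of the curve contracted in the Atiyah flop. The proof has two ingredients. The first is that, for the action of the Fomin--Stanley subalgebra, parabolic induction has the same effect as passing to a Grassmann bundle. The second is a dimension count showing that the resulting towers of Grassmann bundles are small resolutions.

Both ingredients apply more generally. For $w\in S_n$, let $M_w$ be the quotient of the right regular module spanned by the elements below $w$ in the weak order. Let $X_w\subseteq\Gr(n,2n)$ be the closure of the space of matrices supported on the inversions of $w$. Thus $M_{w_0}=\cN_n$ and $X_{w_0}=X_n$.

\begin{theorem}\label{th:main2}
If $w$ is separable then $\IH^{2*}(X_w;\bQ)\cong\bQ\otimes M_w$, with $c_t(V^*)$ acting as $B(t)$.
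\end{theorem}

In the final section we prove the following.

\begin{theorem}\label{th:main3}
Over $\bQ$, the nilCoxeter algebra of type $B_n$, with the form $\Tr(x^*y)$, is the intersection cohomology of a Schubert variety of dimension $n^2$ in the orthogonal Grassmannian $\OG(2n,4n)$. The class $\frac12c_1(V^*)$ acts as right multiplication by the sum of the generators, which therefore satisfies the Hodge--Riemann relations.
\end{theorem}

We have no such description in type $D_n$ or in the exceptional types, and we do not address the question on Hochschild cohomology raised in~\cite{Be}.

The closest earlier work is as follows. Gaetz and Gao~\cite{GG} proved the hard Lefschetz property for the weighted element $\sum_i iY_i$, by constructing an action of $\mathfrak{sl}_2$. Hamaker, Pechenik, Speyer and Weigandt~\cite{HPSW} interpreted this using Schubert polynomials, and Gaetz and Tung~\cite{GT} extended it to intervals below $132$-avoiding permutations. For those permutations $X_w$ is a Schubert variety, and our resolutions are of the kind introduced by Zelevinsky. Patimo~\cite{Pa} has described bases of the intersection cohomology of these Schubert varieties by a different method. The general $X_w$ is one of the diagram varieties of Liu~\cite{Li}. Knutson, Lam and Speyer~\cite{KLS} realised Stanley symmetric functions as cohomology classes of positroid varieties.\bigskip

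\noindent
{\bf Convention.} Varieties are complex, and cohomology has integer coefficients unless otherwise stated. The generators $Y_i$ have degree one, so degree $k$ corresponds to $H^{2k}$. We write $\Lambda=\bZ[e_1,e_2,\dots]$ for the ring of symmetric functions. If $V$ is a vector bundle and $f\in\Lambda$, then $f(V)$ is the class obtained by substituting $c_k(V^*)$ for $e_k$.

\section{The nilCoxeter algebra}\label{se:N}

The ring $\cN_n$ has a $\bZ$-basis $Y_w$ $(w\in S_n)$, where $Y_vY_w$ is $Y_{vw}$ if the lengths add, and zero if they do not. We write a permutation as the word $w(1)\dots w(n)$, so that right multiplication by $s_i$ exchanges the letters in positions $i$ and $i+1$. Set
\[ \Inv(w)=\{(i,j)\mid i<j,\ w^{-1}(i)>w^{-1}(j)\}. \]
The right weak order is given by $v\le w$ if and only if $\Inv(v)\subseteq\Inv(w)$. The $Y_v$ with $v\not\le w$ span a right ideal, and $M_w$ is the quotient of $\cN_n$ by this ideal.

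For an interval $I=[i,j]\subseteq[1,n]$, let $\cN_I$ be the subring generated by $Y_i,\dots,Y_{j-1}$, and set
\[ B_I(t)=(1+tY_i)\cdots(1+tY_{j-1}). \]
By Fomin and Stanley~\cite{FS}, $B_I(s)$ commutes with $B_I(t)$. So there is a ring homomorphism $\phi_I\colon\Lambda\to\cN_I$ taking $e_k$ to the coefficient of $t^k$ in $B_I(t)$. We write $\phi$ for $\phi_{[1,n]}$, and use it to regard right $\cN_n$-modules as $\Lambda$-modules. Note that $(1+tY_i)^{-1}=1-tY_i$, and that the subrings belonging to disjoint intervals commute.

\begin{lemma}\label{le:adjoint}
For $f\in\Lambda$, right multiplication by $\phi(f)$ is self-adjoint for the form $\langle x,y\rangle=\Tr(x^*y)$.
\end{lemma}
\begin{proof}
Since $s_iw_0=w_0s_{n-i}$, we have $\Tr(Y_ix)=\Tr(xY_{n-i})$. Hence
\[ \langle xB(t),y\rangle=\Tr\bigl((1+tY_{n-1})\cdots(1+tY_1)x^*y\bigr)=\Tr\bigl(x^*yB(t)\bigr)=\langle x,yB(t)\rangle.\qedhere \]
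\end{proof}

\begin{definition}
A family of non-empty intervals in $[1,n]$ is \emph{nested} if any two are either disjoint or comparable. A maximal nested family $T$ is a binary tree: it contains $[1,n]$ and the singletons, and each $I\in T$ with $|I|>1$ is the disjoint union of two members $I'$ and $I''$, with $I'$ to the left of $I''$.

We say that $T$ is \emph{adapted} to $w$ if for each such $I$, either no pair in $I'\times I''$ is an inversion of $w$, or every pair is. We call $I$ \emph{direct} in the first case and \emph{skew} in the second. The permutation $w$ is \emph{separable} if some maximal nested family is adapted to it.
\end{definition}

Every maximal nested family is adapted to $w_0$, with all its intervals of size greater than one skew.

We keep the following notation for the inductive arguments below. Let $n=a+b$ with $a,b\ge1$. One and two primes refer to the intervals $[1,a]$ and $[a+1,n]$, and $P=\cN_{[1,a]}\otimes\cN_{[a+1,n]}\subseteq\cN_n$. Thus
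\begin{equation}\label{eq:factor}
B(t)=B'(t)(1+tY_a)B''(t).
\end{equation}
A \emph{shuffle} is a permutation in which $1,\dots,a$ occur in increasing order, and so do $a+1,\dots,n$. Each $v\in S_n$ is uniquely of the form $v'v''\sigma$, where $\sigma$ is a shuffle, and $v'$ and $v''$ record the relative orders of the small and the large letters. The lengths add, so $\cN_n$ is a free left $P$-module on the $Y_\sigma$.

\begin{lemma}\label{le:Mw}
Let $T$ be adapted to $w$, and suppose that it splits $[1,n]$ into $[1,a]$ and $[a+1,n]$.
\begin{enumerate}
\item If $[1,n]$ is direct then $M_w=M_{w'}\otimes M_{w''}$, with $B(t)$ acting as $B'(t)\otimes B''(t)$.
\item If $[1,n]$ is skew then $M_w=(M_{w'}\otimes M_{w''})\otimes_P\cN_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the skew case, $v'v''\sigma\le w$ if and only if $v'\le w'$ and $v''\le w''$. In the direct case there is the further condition $\sigma=1$, so $Y_a$ acts as zero and we apply~\eqref{eq:factor}.
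\end{proof}

\section{Induction and Grassmann bundles}

In this section we describe a commutative ring $G$ that computes both parabolic induction and the cohomology of a Grassmann bundle.

\begin{definition}
Let $\Lambda'$ and $\Lambda''$ be further copies of $\Lambda$. Write $E'(t)$, $E''(t)$ and $E(t)$ for the series $\sum_k e_kt^k$ in the three copies. Let $G$ be the quotient of $\Lambda'\otimes\Lambda''\otimes\Lambda$ by the relations saying that
\begin{enumerate}
\item $E(t)/E'(t)$ is a polynomial of degree at most $b$,
\item $E''(t)/E(t)$ is a polynomial of degree at most $a$.
\end{enumerate}
Let $R$ be the quotient of $\Lambda'\otimes\Lambda''$ by the relations saying that $E''(t)/E'(t)$ is a polynomial of degree at most $n$.
\end{definition}

So $G$ is obtained from $R$ by adjoining a universal factorisation of $E''(t)/E'(t)$ into polynomials with constant term one, of degrees at most $b$ and $a$. In other words,
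\[ G=R\otimes_{\bZ[x_1,\dots,x_n]^{S_n}}\bZ[x_1,\dots,x_n]^{S_b\times S_a}. \]
It follows that $G$ is a free $R$-module on the Schur polynomials $g_\lambda=s_\lambda(x_1,\dots,x_b)$ with $\lambda\subseteq(a^b)$. Let $\tau\colon G\to R$ be the coefficient of $g_{(a^b)}$.

\begin{lemma}\label{le:bundle}
Let $V'\subseteq\bC^{2a}$ and $V''\subseteq\bC^{2b}$ be subbundles of ranks $a$ and $b$ of trivial bundles on a smooth projective variety $Z$. Let $\tilde Z\to Z$ be the bundle of $n$-dimensional subspaces $V$ with $V'\subseteq V\subseteq\bC^{2a}\oplus V''$. Then
\[ H^*(\tilde Z)=H^*(Z)\otimes_RG, \]
where $\Lambda'$, $\Lambda''$ and $\Lambda$ act through $V'$, $V''$ and $V$. Integration along the fibre is $1\otimes\tau$.
\end{lemma}
\begin{proof}
This is the Grassmann bundle of $b$-planes in the rank $n$ bundle $(\bC^{2a}/V')\oplus V''$. The duals of this bundle, of the subbundle $V/V'$, and of the quotient have Chern polynomials $E''/E'$, $E/E'$ and $E''/E$. So the first statement is the usual presentation of the cohomology of a Grassmann bundle; see \cite[\S14.6]{Fu}. The class $g_{(a^b)}$ restricts to the class of a point on each fibre, and the other $g_\lambda$ integrate to zero for degree reasons.
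\end{proof}

The polynomial $B''(t)B'(t)^{-1}$ has degree at most $n-2$. So $\phi'\otimes\phi''$ induces a ring homomorphism $\phi_P\colon R\to P$. Let $\Tr_P$ be the tensor product of the traces on the two factors of $P$.

\begin{theorem}\label{th:induction}
For every right $P$-module $M$, there is an isomorphism of $\Lambda$-modules
\[ M\otimes_RG\to M\otimes_P\cN_n,\qquad m\otimes f\mapsto m\otimes\phi(f)\quad(f\in\Lambda). \]
Moreover, for $m\in P$ and $f\in\Lambda$ we have
\begin{equation}\label{eq:trace}
\Tr(m\,\phi(f))=\Tr_P(m\,\phi_P(\tau f)).
\end{equation}
\end{theorem}
\begin{proof}
Let the commutative ring $\Lambda'\otimes\Lambda''\otimes\Lambda$ act on $\cN_n$ by
\[ (f'\otimes f''\otimes f)\cdot x=\phi'(f')\phi''(f'')\,x\,\phi(f). \]
By~\eqref{eq:factor}, we have
\begin{align*}
(E/E')\cdot1&=B'(t)^{-1}B(t)=(1+tY_a)\cdots(1+tY_{n-1}),\\
(E''/E)\cdot1&=B''(t)B(t)^{-1}=(1-tY_a)\cdots(1-tY_1).
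\end{align*}
These have degrees $b$ and $a$. So the annihilator of $1$ contains the ideal defining $G$, and we obtain a map $\gamma\colon G\to\cN_n$, $g\mapsto g\cdot1$. It satisfies $\gamma(rgf)=\phi_P(r)\gamma(g)\phi(f)$ for $r\in R$ and $f\in\Lambda$. For the first statement, it is enough to show that the $\gamma(g_\lambda)$ form a basis of $\cN_n$ as a left $P$-module.

Consider $\bZ\otimes_P\cN_n$. Write a shuffle as a binary word, with $0$ for a small letter and $1$ for a large one. Then $Y_i$ changes $01$ in positions $i$, $i+1$ to $10$, and kills the word if these positions contain anything else. Counting the zeros to the right of each $1$ identifies the words with the partitions $\lambda\subseteq(a^b)$; write $[\lambda]$ for the corresponding basis element. A product $Y_{i_1}\cdots Y_{i_k}$ with $i_1<\dots<i_k$, if it does not kill a word, moves $k$ distinct ones each one place to the left. Every possible move of this kind arises from exactly one such product. So $\phi(e_k)$ adds a vertical strip of size $k$ to $\lambda$ in all ways that stay inside the rectangle. This is the Pieri rule, and hence $1\otimes\phi(s_\lambda)=[\lambda]$.

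Since $E'(t)$ acts as $1$ on $\bZ\otimes_P\cN_n$, it follows that $1\otimes\gamma(g_\lambda)=[\lambda]$. The augmentation ideal of $P$ is nilpotent, so the $\gamma(g_\lambda)$ generate $\cN_n$ over $P$. Comparing ranks over $\bZ$, they form a basis.

For~\eqref{eq:trace}, let $c$ be the longest shuffle, and let $\rho\colon\cN_n\to P$ be the coefficient of $Y_c$ in the basis of shuffles. This is a left $P$-module map that lowers degree by $ab$, and $\Tr=\Tr_P\circ\rho$. For degree reasons, $\rho\gamma(g_\lambda)$ is zero if $\lambda\ne(a^b)$, and is an integer if $\lambda=(a^b)$. By the previous paragraph this integer is one. So $\rho\gamma=\phi_P\tau$, which gives~\eqref{eq:trace}.
\end{proof}

\section{The small resolutions}

Give $\bC^{2n}$ the ordered basis $p_1,q_1,\dots,p_n,q_n$. The graph of a matrix $A$ is the span of the vectors $p_j+\sum_iA_{ij}q_i$. Recall that $X_w$ is the closure of the set of graphs of matrices with $A_{ij}=0$ for $(i,j)\notin\Inv(w)$. It is irreducible of dimension $\ell(w)$. For $w=w_0$, these graphs form the Schubert cell with pivots in positions $1,3,\dots,2n-1$. For an interval $I$, let $C_I$ be the span of the $p_i$ and $q_i$ with $i\in I$.

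\begin{definition}
Let $T$ be adapted to $w$. We define $\tX_T$ to be the variety of families $(V_I)_{I\in T}$ of subspaces $V_I\subseteq C_I$, with $\dim V_I=|I|$, such that
\begin{enumerate}
\item $V_{\{i\}}=\bC p_i$,
\item $V_I=V_{I'}\oplus V_{I''}$ if $I$ is direct,
\item $V_{I'}\subseteq V_I\subseteq C_{I'}\oplus V_{I''}$ if $I$ is skew.
\end{enumerate}
Let $\pi\colon\tX_T\to\Gr(n,2n)$ send a family to $V=V_{[1,n]}$.
\end{definition}

Thus $\tX_T$ is either the product $\tX_{T'}\times\tX_{T''}$, or the bundle of Lemma~\ref{le:bundle} over this product. It is smooth, irreducible and projective, of dimension $\ell(w)$. If $A$ is supported on $\Inv(w)$, then the graphs of its principal submatrices $A_I$ form a point of $\tX_T$. So the image of $\pi$ contains $X_w$, and by dimension it is equal to $X_w$.

To prove that $\pi$ is small we need to bound the set of pairs of points with the same image. For the induction, we bound all the relative positions at once. Set
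\[ D_m(T)=\{(z_1,z_2)\in\tX_T\times\tX_T\mid\dim(\pi(z_1)\cap\pi(z_2))=m\}. \]

\begin{proposition}\label{pr:pairs}
We have $\dim D_m(T)\le\ell(w)+\binom n2-\binom m2$. The complement of the diagonal in $D_n(T)$ has dimension less than $\ell(w)$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. It suffices to consider, for each $\alpha$ and $\beta$, the part of $D_m(T)$ lying over $D_\alpha(T')\times D_\beta(T'')$. This base has dimension at most
\begin{equation}\label{eq:base}
\ell(w')+\ell(w'')+\binom n2-ab-\binom\alpha2-\binom\beta2.
\end{equation}

Suppose that $[1,n]$ is direct. Then $m=\alpha+\beta$, and the first assertion follows from~\eqref{eq:base} because $\alpha\beta\le ab$. If $m=n$ then $\alpha=a$ and $\beta=b$, and the second follows by induction.

Now suppose that $[1,n]$ is skew, so that $\ell(w)=\ell(w')+\ell(w'')+ab$. Fix a point of the base, giving subspaces $V_1',V_2'\subseteq\bC^{2a}$ and $V_1'',V_2''\subseteq\bC^{2b}$. We count the possible pairs $(V_1,V_2)$. The subspace $U=V_1\cap V_2$ has dimension $m$ and satisfies
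\[ V_1'\cap V_2'\subseteq U\subseteq\bC^{2a}\oplus(V_1''\cap V_2''). \]
Fix the dimensions $\alpha+r_i$ of the subspaces $U_i=U\cap V_i'$, and put $r=r_1+r_2$. Then $\dim(U_1+U_2)=\alpha+r$ and $\dim(U+V_i')=m+a-\alpha-r_i$. We choose first the $U_i$, then $U$, and then the $V_i$. Each choice is made in a Grassmannian, and the total dimension is at most
\[ \sum_{i=1}^2r_i(a-\alpha-r_i)+(m-\alpha-r)(2a+\beta-m)+\sum_{i=1}^2a(b-m+\alpha+r_i). \]
Writing $d=m-\alpha-\beta$, this is equal to
\[ 2ab-(m-\alpha)(m-\beta)+rd-r_1^2-r_2^2=2ab-\binom m2+\binom\alpha2+\binom\beta2-\varepsilon, \]
where
\[ \varepsilon=\tfrac12d(d+1)-rd+r_1^2+r_2^2. \]
Adding~\eqref{eq:base}, we obtain the bound $\ell(w)+\binom n2-\binom m2-\varepsilon$. If $d\le0$ then every term of $\varepsilon$ is non-negative. If $d>0$ then, since $r_1^2+r_2^2\ge r^2/2$, we have $2\varepsilon\ge(d-r)^2+d>0$. This proves the first assertion.

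If $m=n$ then $d=(a-\alpha)+(b-\beta)$, so the inequality is strict unless $\alpha=a$ and $\beta=b$. In that case, since $V_1=V_2$, a pair off the diagonal lies over a pair that is off the diagonal in $D_a(T')$ or in $D_b(T'')$. The bound~\eqref{eq:base} is then strict, by induction.
\end{proof}

\begin{corollary}\label{co:small}
The map $\pi\colon\tX_T\to X_w$ is a small resolution.
\end{corollary}
\begin{proof}
By the proposition, the pairs of distinct points with the same image form a set of dimension less than $\ell(w)$. So $\pi$ is generically injective, and hence birational. For the same reason, if $k>0$ and the locus over which the fibres have dimension $k$ has dimension $s$, then $s+2k<\ell(w)$.
\end{proof}

By Goresky and MacPherson~\cite[\S6.2]{GM}, the cohomology of a small resolution is the intersection cohomology of the target. So $H^*(\tX_T;\bQ)=\IH^*(X_w;\bQ)$, compatibly with the intersection pairing and the action of the cohomology of the Grassmannian.

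\section{The intersection cohomology}

\begin{theorem}\label{th:iso}
Let $T$ be adapted to $w$. There is an isomorphism of graded $\Lambda$-modules $\Theta_T\colon H^{2*}(\tX_T)\to M_w$, given by
\begin{equation}\label{eq:Theta}
\prod_{I\in T}f_I(V_I)\ \longmapsto\ \prod_{I\in T}\phi_I(f_I)\qquad(f_I\in\Lambda).
\end{equation}
On the right hand side, each interval is placed to the left of the intervals containing it. If $w=w_0$, then $\Theta_T$ takes the intersection pairing to $\Tr(x^*y)$.
\end{theorem}
\begin{proof}
Factors belonging to disjoint intervals commute, so all such orderings give the same product. We use induction on $n$. Put $Z=\tX_{T'}\times\tX_{T''}$, so that $\Theta_{T'}\otimes\Theta_{T''}$ identifies $H^*(Z)$ with $M_{w'}\otimes M_{w''}$ as a module over $\Lambda'\otimes\Lambda''$.

In the direct case, $\tX_T=Z$ and $c_t(V^*)=c_t(V'^*)c_t(V''^*)$, so we are done by Lemma~\ref{le:Mw}\,(1). In the skew case, Lemma~\ref{le:bundle}, Theorem~\ref{th:induction} and Lemma~\ref{le:Mw}\,(2) give
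\[ H^*(\tX_T)=H^*(Z)\otimes_RG\cong(M_{w'}\otimes M_{w''})\otimes_P\cN_n=M_w. \]
In both cases, if $z\in H^*(Z)$ corresponds to $m$, then $zf(V)$ corresponds to $m\phi(f)$. This proves~\eqref{eq:Theta}.

Now let $w=w_0$, and let $z_1,z_2\in H^*(Z)$ correspond to $m_1,m_2\in P$. Using in turn Lemma~\ref{le:bundle}, induction, \eqref{eq:trace} and Lemma~\ref{le:adjoint}, we have
\begin{align*}
\int_{\tX_T}z_1f_1(V)\,z_2f_2(V)&=\int_Zz_1z_2\,\tau(f_1f_2)=\Tr_P\bigl(m_1^*m_2\,\phi_P(\tau(f_1f_2))\bigr)\\
&=\Tr\bigl(m_1^*m_2\,\phi(f_1f_2)\bigr)=\langle m_1\phi(f_1),m_2\phi(f_2)\rangle.\qedhere
\end{align*}
\end{proof}

Together with Corollary~\ref{co:small}, this proves Theorem~\ref{th:main2}.

\begin{corollary}\label{co:degree}
If $w$ is separable and $f\in\Lambda$, then $\int_{X_w}f(V)$ is the coefficient of $Y_w$ in $\phi(f)$. In particular, the degree of $X_w$ is the number of reduced words for $w$.
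\end{corollary}
\begin{proof}
The isomorphism $\Theta_T$ is defined over $\bZ$, so it takes the class of a point to $\pm Y_w$. It takes $c_1(V^*)^{\ell(w)}$ to $u^{\ell(w)}$, which in $M_w$ is $Y_w$ times the number of reduced words. So the sign is positive.
\end{proof}

For $w=w_0$ this recovers Stanley's theorem. In this case there is a Catalan number of choices of $T$, and each gives $\cN_n$ a commutative multiplication. To compare them, we use a theorem of Ginzburg~\cite{Gi}; see also Soergel~\cite{So}. For a Schubert variety $X$ in a Grassmannian, it says that taking hypercohomology identifies $\Ext^*(\IC_X,\IC_X)$ with the ring of endomorphisms of $\IH^*(X)$ as a module for the cohomology of the Grassmannian, with complex coefficients. In particular, the endomorphisms of degree zero are scalars.

\begin{theorem}\label{th:canonical}
The isomorphism $\Theta=\Theta_T\colon\IH^{2*}(X_n;\bQ)\to\bQ\otimes\cN_n$ does not depend on $T$. If $[i,i+1]\in T$, then the matrix entry $A_{i,i+1}$ extends to a morphism $\tX_T\to\bP^1$, and $\Theta$ takes cup product with the class of a fibre to left multiplication by $Y_i$.
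\end{theorem}
\begin{proof}
The cohomology of the Grassmannian is generated by the Chern classes of $V$. So for two choices of $T$, the isomorphisms differ by a degree zero module endomorphism of $\IH^*(X_n;\bQ)$. This is a scalar, and it fixes $1$.

If $I=[i,i+1]\in T$, then $V_I$ lies in the pencil of planes between $\langle p_i\rangle$ and $\langle p_i,q_i,p_{i+1}\rangle$, on which $A_{i,i+1}$ is an affine coordinate. The class of a fibre is $e_1(V_I)$, and $\phi_I(e_1)=Y_i$. The only smaller intervals are singletons, which contribute scalars. So $I$ may be placed first in~\eqref{eq:Theta}, and multiplying $f_I$ by $e_1$ multiplies the right hand side on the left by $Y_i$.
\end{proof}

\begin{remark}
Thus the $n-1$ divisor classes satisfy the nilCoxeter relations, and $\IH^*(X_n;\bQ)$ is free of rank one over the algebra that they generate. By Ginzburg's theorem, this embeds $\cN_n$ in $\Ext^*(\IC_{X_n},\IC_{X_n})$, with the generators in degree two.
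\end{remark}

\section{The Hodge--Riemann relations}

A theorem of de Cataldo and Migliorini~\cite{dCM} says that if $Z$ is a smooth projective variety, and $\eta$ is the pullback of an ample class under a semismall map from $Z$ onto a projective variety, then $\eta$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations on $H^*(Z;\bR)$.

\begin{theorem}\label{th:HR}
Let $w$ be separable of length $\ell$, and let $k\le\ell/2$. Then $u^{\ell-2k}$ maps the degree $k$ part of $\bQ\otimes M_w$ isomorphically to the degree $\ell-k$ part. If $x\in\bR\otimes\cN_n$ is non-zero of degree $k\le N/2$ and $xu^{N-2k+1}=0$, then
\[ (-1)^k\Tr(x^*xu^{N-2k})>0. \]
\end{theorem}
\begin{proof}
Apply the theorem just quoted to $\eta=c_1(V^*)$ on $\tX_T$, using Corollary~\ref{co:small}. The cohomology is generated by Chern classes, so $H^{2k}$ is of type $(k,k)$. Now translate using Theorem~\ref{th:iso}.
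\end{proof}

We give two consequences for reduced words.

\begin{corollary}\label{co:index}
Let $n\ge3$, and let $m_{ij}$ be the number of reduced words for $w_0$ beginning with $s_is_j$. The matrix $(m_{ij})$ is symmetric and non-singular, and has exactly one positive eigenvalue.
\end{corollary}
\begin{proof}
We have $m_{ij}=\langle Y_i,Y_ju^{N-2}\rangle$. This symmetric form is positive on $u$. By Theorem~\ref{th:HR}, it is negative definite on the orthogonal complement of $u$.
\end{proof}

\begin{corollary}
Let $J_1\subseteq\dots\subseteq J_r$ be sets of simple reflections. For $\mathbf k=(k_1,\dots,k_r)$ with sum $N$, let $\nu(\mathbf k)$ be the number of reduced words for $w_0$ whose first $k_1$ letters are in $J_1$, whose next $k_2$ letters are in $J_2$, and so on. If $i\ne j$ and $k_i,k_j\ge1$, then
\[ \nu(\mathbf k)^2\ge\nu(\mathbf k+\epsilon_i-\epsilon_j)\,\nu(\mathbf k-\epsilon_i+\epsilon_j), \]
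where the $\epsilon_i$ are the standard basis vectors.
\end{corollary}
\begin{proof}
The orbits on $[1,n]$ of the groups generated by the $J_i$ form a nested family. Extend it to a maximal one $T$. Let $\eta_i$ be the sum of the classes $c_1(V_I^*)$ over the orbits $I$ of $\langle J_i\rangle$. These classes are nef, since each $V_I^*$ is generated by global sections. By~\eqref{eq:Theta}, we have $\Theta_T(\eta_1^{k_1}\cdots\eta_r^{k_r})=u_1^{k_1}\cdots u_r^{k_r}$, where $u_i$ is the sum of the generators in $J_i$. So $\nu(\mathbf k)=\int\eta_1^{k_1}\cdots\eta_r^{k_r}$, and the statement is the Khovanskii--Teissier inequality for nef classes~\cite[\S1.6]{La}.
\end{proof}

\section{Examples}

\begin{example}
For $n=3$, the variety $X_3$ is the three dimensional quadric cone. There are two choices of $T$, giving the two sides of the Atiyah flop. Take the one containing $[1,2]$, and put $x=c_1(V_{[1,2]}^*)$ and $y=c_1(V^*)-x$. Then $H^*(\tX_T)=\bZ[x,y]/(x^2,\,y^3+xy^2)$, and $\Theta$ is given by
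\[ x\mapsto Y_1,\quad y\mapsto Y_2,\quad xy\mapsto Y_1Y_2,\quad y^2\mapsto Y_2Y_1-Y_1Y_2,\quad xy^2\mapsto Y_1Y_2Y_1. \]
The class $y^2$ has intersection number zero with $x+y$ and one with $x$, so it is the class of the exceptional curve. The relation $(x+y)y^2=0$, which says that this curve is contracted, becomes
\[ 0=(Y_2Y_1-Y_1Y_2)(Y_1+Y_2)=Y_2Y_1Y_2-Y_1Y_2Y_1. \]
This is the braid relation.
\end{example}

\begin{example}
For $n=4$, the variety $X_4$ has dimension $6$ and degree $16$. There are five choices of $T$, and the even Betti numbers are $1,3,5,6,5,3,1$. The matrix of Corollary~\ref{co:index} is
\[ \begin{pmatrix}0&3&2\\3&0&3\\2&3&0\end{pmatrix}, \]
with eigenvalues $1+\sqrt{19}$, $-2$ and $1-\sqrt{19}$.
\end{example}

\begin{example}
The permutation $w=2413$ is not separable. Its inversions are $(1,2)$, $(1,4)$ and $(3,4)$, so $X_w$ is again a quadric cone of dimension three. The graded pieces of $M_w$ have ranks $1,2,1,1$, whereas those of the intersection cohomology have ranks $1,2,2,1$. So the hypothesis of Theorem~\ref{th:main2} cannot be omitted.
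\end{example}

\section{Type $B_n$}

In this section $\cN_n$ denotes the nilCoxeter algebra of type $B_n$. It has generators $Y_0,\dots,Y_{n-1}$, with the braid relation of length four between $Y_0$ and $Y_1$. Put $u=Y_0+\dots+Y_{n-1}$, and define
\[ C_0(t)=1,\qquad C_n(t)=(1+tY_{n-1})\,C_{n-1}(t)\,(1+tY_{n-1}). \]
For $n\ge1$ this is a polynomial of degree $2n-1$ with linear term $2tu$. Fomin and Kirillov~\cite{FK} proved that $C_n(s)$ commutes with $C_n(t)$. Their middle factor is $1+tY_0$ where ours is $1+2tY_0$, but $Y_0\mapsto2Y_0$ defines an endomorphism of $\cN_n$. So there is a homomorphism $\phi\colon\Lambda\to\cN_n$ taking $E(t)$ to $C_n(t)$. The longest element is central and $C_n(t)^*=C_n(t)$, so Lemma~\ref{le:adjoint} holds here too. Let $P=\cN_{n-1}$, let $u'=u-Y_{n-1}$, and let $\phi'\colon\Lambda'\to P$ be given by $C_{n-1}(t)$.

\begin{proposition}\label{pr:Binduction}
Let $G=\Lambda'[x]/(\sum_{i=0}^{2n}e_i'x^{2n-i})$, made into a $\Lambda$-algebra by
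\begin{equation}\label{eq:B}
E(t)=E'(t)\,\frac{1+tx}{1-tx}.
\end{equation}
There is an isomorphism $\theta\colon P\otimes_{\Lambda'}G\to\cN_n$ of graded $P$-$\Lambda$-bimodules with $\theta(1\otimes1)=1$. It satisfies $\Tr(\theta(m\otimes g))=\Tr_P(m\,\phi'(\tau g))$, where $\tau\colon G\to\Lambda'$ is the coefficient of $x^{2n-1}$ in the basis $1,\dots,x^{2n-1}$.
\end{proposition}
\begin{proof}
Let $\Lambda'$ act on $\cN_n$ on the left and $\Lambda$ on the right, and let $x$ act by $m\mapsto mu-u'm$. These operators all commute, and $x\cdot1=Y_{n-1}$. So
\[ (E/E')(1-tx)\cdot1=C_{n-1}(t)^{-1}(1-tY_{n-1})C_n(t)=1+tY_{n-1}=(1+tx)\cdot1. \]
Thus~\eqref{eq:B} holds on the submodule generated by $1$. It follows that
\[ \frac{2E'(t)}{1-tx}\cdot1=(E(t)+E'(t))\cdot1=C_n(t)+C_{n-1}(t). \]
The coefficient of $t^{2n}$ here is zero, and $\cN_n$ is torsion free, so the relation defining $G$ annihilates $1$. We set $\theta(m\otimes g)=m(g\cdot1)$.

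The minimal coset representatives give a basis of $\cN_n$ as a left $P$-module, consisting of the $2n$ initial segments of $Y_{n-1}\cdots Y_1Y_0Y_1\cdots Y_{n-1}$. Each has a unique reduced word. So in $\bZ\otimes_P\cN_n$, the image of $x^k\cdot1$, which is the image of $u^k$, is the segment of length $k$. The rest of the proof is as for Theorem~\ref{th:induction}.
\end{proof}

Let $H_1,\dots,H_n$ be two dimensional spaces, and give $Q_i=\bigoplus_{j\le i}(H_j\oplus H_j^*)$ its hyperbolic quadratic form. Let $\tX_n$ be the variety of sequences $V_0=0,V_1,\dots,V_n=V$, where $V_i$ is a maximal isotropic subspace of $Q_i$ meeting $V_{i-1}\oplus H_i$ in a hyperplane.

A hyperplane $A$ in the maximal isotropic subspace $W=V_{n-1}\oplus H_n$ lies in exactly one other maximal isotropic subspace $V$. So $\tX_n\to\tX_{n-1}$ is the $\bP^{2n-1}$-bundle of hyperplanes in $W$, and $\dim\tX_n=n^2$. Put $x=c_1(W/A)$. Then $A^*$ has rank $2n-1$ and Chern polynomial $c_t(V_{n-1}^*)/(1-tx)$, and $V/A$ is dual to $W/A$. So the projective bundle theorem gives
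\begin{equation}\label{eq:Bbundle}
H^*(\tX_n)=H^*(\tX_{n-1})\otimes_{\Lambda'}G,
\end{equation}
with $c_t(V^*)$ given by~\eqref{eq:B}, and with $\tau$ as integration along the fibre.

Let $F_{2k}=H_n\oplus\dots\oplus H_{n-k+1}$. We take $\OG(2n,4n)$ to be the family of maximal isotropic subspaces of $Q_n$ with $\dim(V\cap F_{2n})\equiv n\pmod2$. In it, the conditions $\dim(V\cap F_{2k})\ge k$ for $1\le k\le n$ define the Schubert variety $X_n^B$ of codimension $(2n-2)+(2n-4)+\dots+2$. It has dimension $n^2$. Small resolutions of Schubert varieties in these Grassmannians were studied by Sankaran and Vanchinathan~\cite{SV}; in our case there is a short direct argument.

\begin{proposition}\label{pr:Bsmall}
Sending a sequence to $V$ defines a small resolution $\tX_n\to X_n^B$.
\end{proposition}
\begin{proof}
We first note that for $A\subset W$ and $V$ as above, and any maximal isotropic subspace $U$,
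\begin{equation}\label{eq:pm}
\dim(V\cap U)=\begin{cases}\dim(W\cap U)+1&\text{if }A\supseteq W\cap U,\\\dim(W\cap U)-1&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the two dimensions have opposite parity, and $A\cap U$ has codimension at most one in $V\cap U$.

Taking $U=F_{2n}$, we see by induction that $V$ lies in the stated family. Also by induction, $\dim(W\cap F_{2k})\ge k+1$, so $\dim(V\cap F_{2k})\ge k$. Thus the image is contained in $X_n^B$.

Let $D_m\subseteq\tX_n\times\tX_n$ be the set of pairs whose last subspaces meet in dimension $m$. We claim that $\dim D_m\le2n^2-m^2/4$, and that the inequality is strict for the complement of the diagonal in $D_{2n}$. This is trivial for $n=0$. For the inductive step, fix a pair of points of $\tX_{n-1}$ whose last subspaces meet in dimension $\alpha$. The corresponding subspaces $W^{(1)}$ and $W^{(2)}$ meet in dimension $\alpha+2$. Choose the hyperplanes $A^{(1)}$ and then $A^{(2)}$, applying~\eqref{eq:pm} each time. For a hyperplane to contain a given subspace of dimension $s$ imposes $s$ conditions. So there are the following possibilities, according to the two signs in~\eqref{eq:pm}.
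\[ \begin{array}{c|cccc}
\text{signs}&--&-+&+-&++\\\hline
m&\alpha&\alpha+2&\alpha+2&\alpha+4\\
\text{codimension in }\bP^{2n-1}\times\bP^{2n-1}&0&\alpha+1&\alpha+2&2\alpha+5\\
(m^2-\alpha^2)/4&0&\alpha+1&\alpha+1&2\alpha+4
\end{array} \]
Since $2(n-1)^2+2(2n-1)=2n^2$, comparing the last two rows proves the inequality.

If $m=2n$ then the first column does not occur, so equality is only possible in the second, with $\alpha=2n-2$. In that case a pair off the diagonal lies over a pair off the diagonal in $\tX_{n-1}\times\tX_{n-1}$, and the inequality is strict by induction. This proves the claim. As in Corollary~\ref{co:small}, the map is a small resolution of its image. The image has dimension $n^2$, so it is $X_n^B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main3}]
By induction, Proposition~\ref{pr:Binduction} and~\eqref{eq:Bbundle} give an isomorphism of graded $\Lambda$-modules $H^{2*}(\tX_n)\cong\cN_n$. So $c_t(V^*)$ acts as right multiplication by $C_n(t)$, and $\frac12c_1(V^*)$ as $u$. Since $2x=e_1-e_1'$, the classes $zf(V)$ with $z\in H^*(\tX_{n-1})$ and $f\in\Lambda$ span the rational cohomology. The computation at the end of the proof of Theorem~\ref{th:iso} therefore shows that the intersection pairing is $\Tr(x^*y)$. By Proposition~\ref{pr:Bsmall}, this is the intersection cohomology of $X_n^B$, and the theorem of de Cataldo and Migliorini applies to $c_1(V^*)$.
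\end{proof}

\end{document}
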